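# On Accelerated Methods for Monotone Games without Zero-Sum Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $L$-smooth games that are strongly monotone with modulus $\mu$ in the strategy of one player and with modulus $\nu\ge\mu$ in the strategies of the others. For two-player zero-sum games the optimal gradient complexity is of order $\frac{L}{\sqrt{\mu\nu}}\log\frac1\varepsilon$. For general games the known bounds are larger by a power of $\nu/\mu$. We show that the zero-sum structure is not needed. First, we give a method that attains the zero-sum lower bound up to an absolute constant, for any number of players. It uses the game operator and the full gradient of one player's cost. Second, we give an uncoupled method, in which each player sees only its own partial gradient, and which loses only a factor $O(\log^2(2L/\mu))$. As a consequence, a monotone game that is strongly monotone in all players but one can be solved at the rate $\widetilde O(1/T^2)$. Both methods are inexact accelerated proximal envelopes, although the problem has no objective function to accelerate.

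## 1 Introduction

Monotone games, which go back to Rosen [2], model oligopolies, routing, resource allocation and multi-agent learning [3]. Their Nash equilibria solve the variational inequality

$$
0\in F(z^*)+N_Z(z^*),\qquad Z=X\times Y,\quad F=(F_x,F_y), \tag{1.1}
$$

where $N_Z$ is the normal cone. Here $x$ is the strategy of one player, with cost $f(x,y)$, so that $F_x=\nabla_xf$. The vector $y$ collects the strategies of the other players, and $F_y$ collects their own partial gradients. We study the case when $F$ is $L$-Lipschitz and

$$
\langle F(z)-F(z'),z-z'\rangle\ge\mu\|x-x'\|^2+\nu\|y-y'\|^2,\qquad 0<\mu\le\nu\le L. \tag{1.2}
$$

Methods for general variational inequalities [4, 5] need $O(\frac L\mu\log\frac1\varepsilon)$ evaluations of $F$ and gain nothing from $\nu$.

The zero-sum case $F_y=-\nabla_yf$ is well understood. If $L/\nu$ exceeds an absolute constant, then every deterministic first-order method needs

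$$
\Omega\Big(\frac{L}{\sqrt{\mu\nu}}\log\frac1\varepsilon\Big) \tag{1.3}
$$

gradients, as $\varepsilon\to0$, on some quadratic zero-sum game of large dimension [6]; see also [7]. Nested accelerated proximal methods reach (1.3) up to logarithmic factors [8, 9, 1]. Kovalev and Gasnikov [10] removed these factors, and a near-optimal single-loop method is given in [11]. All these results concern saddle-point problems.

Less is known for general-sum games. The closest work is by Luo, Stich and Chatterjee [12], who draw attention to the gap between the two classes. They consider two players and assume that the sum of the costs is jointly convex and $L_g$-smooth, while their difference is strongly-convex-strongly-concave. Their bound, shown in Table 1, equals $\widetilde O(L/\mu)$ once $L_g\ge\nu$.

One can also decouple the players, in the spirit of [9, 13]. Take $\widetilde O(L/\sqrt{\mu\nu})$ proximal steps with weights $2L\sqrt{\mu/\nu}$ in $x$ and $2L\sqrt{\nu/\mu}$ in $y$, and compute each step by alternating accelerated best responses. This costs $\widetilde O(L\mu^{-3/4}\nu^{-1/4})$. Finally, the accelerated method of [14] needs $F$ to be given as a gradient plus a monotone operator, and it does not accelerate the second part.

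To our knowledge, it has remained open whether the rate (1.3) is attainable in general-sum games. We prove that it is.

| Reference | Games | Oracle | Complexity |
|---|---|---|---|
| [4, 5] | monotone | $F$ | $L/\mu$ |
| Decoupling, as in [9, 13] | monotone | $F$ | $\widetilde O(L\mu^{-3/4}\nu^{-1/4})$ |
| [12] | two players, convex sum of costs | gradients of both costs | $\widetilde O\big(\frac{L}{\sqrt{\mu\nu}}+\frac L\mu\min\{1,\sqrt{L_g/\nu}\}\big)$ |
| [10], optimal by [6] | zero-sum | $F$ | $L/\sqrt{\mu\nu}$ |
| **This paper (Theorem 1)** | monotone | $F$ and $\nabla_yf$ | $L/\sqrt{\mu\nu}$ |
| **This paper (Theorem 2)** | monotone | $F$ | $\frac{L}{\sqrt{\mu\nu}}\log^2\frac{2L}{\mu}$ |

*Table 1. Oracle complexities for problem (1.1), without constants and the factor $\log(1/\varepsilon)$. The notation $\widetilde O$ hides further logarithmic factors.*

### 1.1 Our approach

Tominin et al. [1] treat a saddle-point problem as a minimization in one variable, for which the other variable supplies an inexact oracle. They wrap the variables in accelerated proximal envelopes of Monteiro–Svaiter type [15], whose steps are accepted under a relative residual test. We apply this envelope to the player $x$. Our proximal weights are at least the Lipschitz constant, so one projected step replaces the inner loops.

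The difficulty is that eliminating $y$ no longer leaves a minimization problem. The reduced operator can have a complex spectrum, on which the usual momentum is unstable [16]. We measure the failure of the zero-sum property by a map $E$, which equals $F_y+\nabla_yf$ up to a linear term. Monotonicity alone forces $E$ to vary little in the directions in which $f(\cdot,y)$ is nearly flat (Lemma 2).

If $\nabla_yf$ is available, we add its increments to the update of $y$ and obtain a Lyapunov function. This function is a Bregman distance of a partial conjugate of $f$, an object used for zero-sum problems in [10]. Gradient increments also appear in the primal-dual method of [17].

If only $F$ is available, we replace the previous iterate in the envelope by an average of the iterates $1,2,4,\dots$ steps back. We analyze this method with multipliers of Zames–Falb type [18, 19], which were introduced to the analysis of optimization methods in [20]. The dyadic delays make the multiplier satisfy a sector condition, a notion from the theory of non-reversible Markov chains [21]. This condition lets us absorb the effect of $E$ without evaluating it.

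### 1.2 Contributions

First, we determine the complexity of (1.1), up to a constant, for the oracle $(F,\nabla_yf)$. This closes the gap left in [12] for every $L_g\le L$, and it does so without convexity of the sum of the costs. Second, we obtain the same bound up to a squared logarithm by an uncoupled method. Third, we show that the complexity of a game with many players is governed by its two smallest moduli, and we obtain accelerated rates without strong monotonicity.

### 1.3 Paper organization

Section 2 describes the accelerated step used by both methods. Section 3 gives the structural inequalities for monotone games. Sections 4 and 5 contain the two methods, and Section 6 their consequences. Three technical proofs are in the appendices.

### 1.4 Preliminaries

All norms of vectors are Euclidean. The sets $X$ and $Y$ are closed and convex. We assume that they have non-empty interiors; otherwise we restrict the problem to their affine hulls.

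**Assumption 1.**

1. The operator $F$ is $L$-Lipschitz on $Z$ and satisfies (1.2) on $Z$.
2. $F_x=\nabla_xf$ for a function $f$ whose full gradient $\nabla f$ is $L$-Lipschitz on $Z$.

No potential is required for $F_y$. The solution $z^*=(x^*,y^*)$ exists and is unique [3]. Since $Z$ is a product,

$$
\langle F_x(z^*),x-x^*\rangle\ge0,\qquad\langle F_y(z^*),y-y^*\rangle\ge0\qquad\text{for all }(x,y)\in Z. \tag{1.4}
$$

A point $z\in Z$ is an *$\varepsilon$-solution* if $\|z-z^*\|^2\le\varepsilon$. We denote by $R$ the distance from the starting point to $z^*$. For iterates $z_t=(x_t,y_t)$ we write $u_t=x_t-x^*$ and $v_t=y_t-y^*$.

## 2 Inexact Accelerated Meta-step

Both methods compute a proximal step inexactly, by the forward-backward-forward rule [4]. Let $G$ be an operator on $Z$, let $z^{md}$ be a center, $z^0\in Z$ a trial point, and $H_x,H_y>0$. The procedure $\mathrm{Step}(G,z^{md},z^0,H_x,H_y)$ returns $(z,p,r)$, where

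$$
\begin{aligned}
x&=\mathrm{Proj}_X\big(x^{md}-G_x(z^0)/H_x\big),& p&=\rho^x-H_x(x-x^{md}),\\
y&=\mathrm{Proj}_Y\big(y^{md}-G_y(z^0)/H_y\big),& r&=\rho^y-H_y(y-y^{md}),
\end{aligned} \tag{2.1}
$$

and $\rho=(\rho^x,\rho^y)=G(z)-G(z^0)$. It evaluates $G$ twice. By the optimality condition for a projection, $(p,r)\in G(z)+N_Z(z)$. Thus $\rho$ is the residual of the proximal step.

The next lemma is the basic inequality of the envelope [15, 1], written without function values.

**Lemma 1.** *Let $\theta\in(0,1]$, $H>0$ and $\delta\ge0$. For arbitrary vectors $x^-,w,x,p$ put*

$$
x^{md}=(1-\theta)x^-+\theta w,\qquad\rho=p+H(x-x^{md}),\qquad w^+=\frac{w-p/(\theta H)+\delta x}{1+\delta}.
$$

*Then*

$$
\begin{aligned}
\langle p,x-(1-\theta)x^--\theta x^*\rangle\le{}&\frac{\theta^2H}{2}\Big(\|w-x^*\|^2-(1+\delta)\|w^+-x^*\|^2+\delta\|x-x^*\|^2\Big)\\
&+\frac{\|\rho\|^2}{2H}-\frac H2\|x-x^{md}\|^2 .
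\end{aligned}
$$

*Proof.* Let $w'=w-p/(\theta H)$. The left-hand side equals $\langle p,x-x^{md}\rangle+\theta\langle p,w-x^*\rangle$, which is

$$
\langle p,x-x^{md}\rangle+\frac{\|p\|^2}{2H}+\frac{\theta^2H}{2}\big(\|w-x^*\|^2-\|w'-x^*\|^2\big).
$$

The first two terms add up to $\frac{\|\rho\|^2}{2H}-\frac H2\|x-x^{md}\|^2$. By convexity, $(1+\delta)\|w^+-x^*\|^2\le\|w'-x^*\|^2+\delta\|x-x^*\|^2$. ∎

## 3 Framework for Monotone Games

Define

$$
\varphi(z)=f(z)-\tfrac L2\|y\|^2,\qquad q(z)=\nabla_y\varphi(z),\qquad E(z)=F_y(z)+q(z).
$$

The function $\varphi$ is concave in $y$. By (1.2), it is $\mu$-strongly convex in $x$, and $\nabla_x\varphi=F_x$. The map $q$ is $2L$-Lipschitz, and $E$ is $3L$-Lipschitz. For $z,z'\in Z$ let

$$
D(z,z')=\varphi(x',y)-\varphi(x,y)-\langle F_x(z),x'-x\rangle\ \ge\ \tfrac\mu2\|x-x'\|^2 .
$$

Concavity gives $\varphi(x',y)\le\varphi(z')+\langle q(z'),y-y'\rangle$. Therefore

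$$
\varphi(z)-\varphi(z')+D(z,z')\le\langle F_x(z),x-x'\rangle+\langle q(z'),y-y'\rangle . \tag{3.1}
$$

The Lipschitz bound on $E$ is too weak for acceleration, because it contains $L\|x-x'\|$. The following lemma removes this term.

**Lemma 2.** *Under Assumption 1, for all $z,z'\in Z$,*

$$
\|E(z)-E(z')\|\le2\sqrt{L\,\langle F(z)-F(z'),z-z'\rangle}+3L\|y-y'\| .
$$

The proof is in Appendix A. In Section 5 we need a version with the one-sided quantity $D$. It costs a logarithmic factor and is proved in Appendix B.

**Lemma 3.** *Let Assumption 1 hold, let $J\ge1$ be an integer with $4^J\ge L/\mu$, and let $K=J+2$. Then for all $z,z'\in Z$,*

$$
D(z,z')\ge\frac{\|E(z)-E(z')\|^2}{16KL}-\frac L2\|y-y'\|^2 .
$$

## 4 Accelerated Method with the Cross-Gradient

In this section the oracle returns $F(z)$ and $\nabla_yf(z)$, and hence $q(z)$.

> **Algorithm 1.** Input: $(w_0,s_0)\in Z$.
>
> Set $\theta=\sqrt{\mu/\nu}$, $H=3L$, $\delta=\sqrt{\mu\nu}/(8L)$.
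>
> Set $x_0=\mathrm{Proj}_X\big(w_0-F_x(w_0,s_0)/L\big)$ and $y_0=s_0$. For $t=1,\dots,T$:
>
> 1. $z_t^{md}=\big((1-\theta)x_{t-1}+\theta w_{t-1},\ s_{t-1}\big)$.
> 2. $G_t(z)=\big(F_x(z),\ \theta F_y(z)-(1-\theta)(q(z)-q(z_{t-1}))\big)$.
> 3. $(z_t,p_t,r_t)=\mathrm{Step}\big(G_t,z_t^{md},\mathrm{Proj}_Z(z_t^{md}),H,H\big)$.
> 4. $w_t=\dfrac{w_{t-1}-p_t/(\theta H)+\delta x_t}{1+\delta}$ and $s_t=\dfrac{s_{t-1}-r_t/H+\delta y_t}{1+\delta}$.
>
> Output: $\hat z=\mathrm{Proj}_Z(w_T,s_T)$.

**Theorem 1.** *Under Assumption 1, Algorithm 1 satisfies*

$$
\|\hat z-z^*\|^2\le\frac{5\nu}{\mu}\Big(1+\frac{\sqrt{\mu\nu}}{8L}\Big)^{-T}R^2 .
$$

*Hence, for $\varepsilon\le\mu R^2/(2\nu)$, it finds an $\varepsilon$-solution with $O\big(\frac{L}{\sqrt{\mu\nu}}\log\frac{R^2}{\varepsilon}\big)$ oracle calls.*

In a zero-sum game $\nabla_yf=-F_y$, so the lower bound (1.3) applies to this oracle. Algorithm 1 is therefore optimal up to a constant factor.

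*Proof.* Write $q_t=q(z_t)$ and $q^*=q(z^*)$, and put

$$
\begin{aligned}
\Delta_t&=\langle F(z_t),z_t-z^*\rangle,\\
B_t&=\varphi(z_t)-\varphi(z^*)-\langle q_t,v_t\rangle,\\
W_t&=\tfrac H2\big(\theta^2\|w_t-x^*\|^2+\|s_t-y^*\|^2\big).
\end{aligned}
$$

By (1.4) and (1.2),

$$
\Delta_t\ge\langle F(z_t)-F(z^*),z_t-z^*\rangle\ge\nu\big(\theta^2\|u_t\|^2+\|v_t\|^2\big). \tag{4.1}
$$

**Step 1. Properties of $B_t$.** Inequality (3.1) for the pair $(z^*,z_t)$, together with (1.4), gives $B_t\ge0$. For the pair $(z_t,z_{t-1})$ it gives

$$
B_t-B_{t-1}\le\langle F_x(z_t),x_t-x_{t-1}\rangle-\langle q_t-q_{t-1},v_t\rangle . \tag{4.2}
$$

For the pair $(z_t,z^*)$ it gives

$$
B_t\le\langle F_x(z_t),u_t\rangle-\langle q_t-q^*,v_t\rangle=\Delta_t-\langle F_y(z^*),v_t\rangle-\langle E(z_t)-E(z^*),v_t\rangle .
$$

By (1.4), Lemma 2 and (4.1),

$$
B_t\le\Delta_t+2\sqrt{L\Delta_t}\,\|v_t\|+3L\|v_t\|^2\le2\Delta_t+4L\|v_t\|^2\le\frac{6L}{\nu}\Delta_t . \tag{4.3}
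$$

**Step 2. One iteration.** We have $(p_t,r_t)\in G_t(z_t)+N_Z(z_t)$ and $(1-\theta)x_{t-1}+\theta x^*\in X$. Dropping the normal vectors and using (4.2), we get

$$
\langle p_t,x_t-(1-\theta)x_{t-1}-\theta x^*\rangle+\langle r_t,v_t\rangle\ge\theta\Delta_t+(1-\theta)(B_t-B_{t-1}).
$$

The operator $G_t$ is $3L$-Lipschitz, so the residual passes the relative test

$$
\|\rho_t\|\le3L\|z_t-\mathrm{Proj}_Z(z_t^{md})\|\le H\|z_t-z_t^{md}\| .
$$

Apply Lemma 1 to the block $x$, and, with $1$ in place of $\theta$, to the block $y$. The residual terms have a non-positive sum. With (4.1) we obtain

$$
\theta\Delta_t+(1-\theta)(B_t-B_{t-1})\le W_{t-1}-(1+\delta)W_t+\frac{3L\delta}{2\nu}\Delta_t .
$$

Let $V_t=W_t+(1-\theta)B_t$. By (4.3) and $\delta=\theta\nu/(8L)$,

$$
(1+\delta)V_t\le V_{t-1}+\Big(\frac{15L\delta}{2\nu}-\theta\Big)\Delta_t\le V_{t-1}.
$$

**Step 3. Final estimates.** The point $x_0$ is a projected gradient step for the convex function $\varphi(\cdot,s_0)$. Hence $\varphi(z_0)-\varphi(x^*,s_0)\le\frac L2R^2$. Since $x^*=\mathrm{Proj}_X(x^*-F_x(z^*)/L)$, we also have $\|u_0\|\le2R$, so $\|z_0-z^*\|\le\sqrt5R$. By concavity in $y$,

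$$
B_0\le\tfrac L2R^2+\langle q^*-q_0,v_0\rangle\le\big(\tfrac12+2\sqrt5\big)LR^2\le5LR^2 .
$$

Thus $V_0\le\frac{13}{2}LR^2$, while $V_T\ge W_T\ge\frac{3L\mu}{2\nu}\|\hat z-z^*\|^2$. Each iteration makes two oracle calls, which gives the complexity bound. ∎

## 5 Accelerated Uncoupled Method

### 5.1 Problem statement

Now the oracle returns only $F(z)$. Let $J$ be the smallest positive integer with $2^J\ge64(J+2)L/\sqrt{\mu\nu}$, and set

$$
K=J+2,\quad\tau=2^{-J},\quad\delta=\frac\tau K,\quad\theta=8K^2\sqrt{\frac\mu\nu},\quad H_x=4L,\quad H_y=64K^3L .
$$

Then $K\ge12$, $K=O(\log(2L/\mu))$, $4^J\ge L/\mu$, and

$$
\frac{\sqrt{\mu\nu}}{128KL}\le\tau\le\frac{\sqrt{\mu\nu}}{64KL}. \tag{5.1}
$$

Define the weights

$$
\beta_{2^j}=2^{-j-1}\quad(0\le j<J),\qquad\beta_{2^J}=2^{-J},\qquad\beta_k=0\ \text{ for all other }k .
$$

They satisfy $\sum_k\beta_k=1$ and $\sum_kk\beta_k=K/2$.

> **Algorithm 2.** Input: $z_0\in Z$.
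>
> Set $w_0=x_0$. For $t\le0$ set $x_t=x_0$ and $s_t=y_0$. For $t=1,\dots,T$:
>
> 1. $x_t^{md}=(1-\theta)\sum_k\beta_kx_{t-k}+\theta w_{t-1}$ and $y_t^{md}=\sum_k\beta_ks_{t-k}$.
> 2. $(z_t,p_t,r_t)=\mathrm{Step}\big(F,z_t^{md},(\mathrm{Proj}_X(x_t^{md}),y_{t-1}),H_x,H_y\big)$.
> 3. $w_t=\dfrac{w_{t-1}-p_t/(\theta H_x)+\delta x_t}{1+\delta}$ and $s_t=y_t^{md}-\theta r_t/H_y$.
>
> Output: $z_T$.

All operations act blockwise. Thus each player updates its strategy from its own past iterates and its own partial gradients.

### 5.2 Preliminaries

Fix $T$ and let $\gamma=1+\delta$. Define the $T\times T$ matrices

$$
\Gamma=\mathrm{diag}(\gamma,\dots,\gamma^T),\qquad Q_{ts}=\beta_{t-s},\qquad\Pi=\Gamma\big((1+\tau)I-Q\big).
$$

They act on the time index of sequences of vectors $a=(a_1,\dots,a_T)$. We write

$$
\langle a,a'\rangle=\sum_t\langle a_t,a'_t\rangle,\qquad|a|^2=\langle a,\Gamma a\rangle,\qquad[a]^2=\langle a,\Pi a\rangle .
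$$

**Lemma 4.** *The off-diagonal entries of $\Pi$ are non-positive, and its row and column sums are non-negative. Moreover, for all sequences $a,a'$,*

$$
\tfrac\tau2|a|^2\le[a]^2\le3|a|^2,\qquad|\langle a,\Pi a'\rangle|\le4K\,[a]\,[a'] .
$$

The last inequality is the sector condition. The lemma is proved in Appendix C.

We associate with $\Pi$ a circulation on the nodes $\{1,\dots,T,*\}$. For distinct $t,s\le T$ put

$$
c_{ts}=-\Pi_{ts},\qquad c_{t*}=\sum_{i}\Pi_{ti},\qquad c_{*s}=\sum_i\Pi_{is}.
$$

These weights are non-negative, and at every node the inflow equals the outflow. Extend sequences by $a_*=0$. Summing over all ordered pairs of distinct nodes, we have

$$
\begin{gathered}
\sum c_{ts}\langle a_t,a'_t-a'_s\rangle=\langle a,\Pi a'\rangle=\sum c_{ts}\langle a'_s,a_s-a_t\rangle,\\
\sum c_{ts}\|a_t-a_s\|^2=2[a]^2 .
\end{gathered} \tag{5.2}
$$

The next lemma takes the place of the telescoping of function values.

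**Lemma 5.** *Let $z_t\in Z$ and $(p_t,r_t)\in F(z_t)+N_Z(z_t)$ for $t=1,\dots,T$. Then*

$$
\langle p,\Pi u\rangle+\langle v,\Pi r\rangle\ge-33K^3L\,[v]^2 .
$$

*Proof.* Attach to the node $*$ the point $z_*=z^*$ and the pair $(p_*,r_*)=0\in F(z^*)+N_Z(z^*)$. Substitute $q=E-F_y$ in (3.1) and use the signs of the normal vectors. For any two nodes $t,s$ we get

$$
\langle p_t,u_t-u_s\rangle+\langle r_s-E(z_s),v_s-v_t\rangle\ge\varphi(z_t)-\varphi(z_s)+D(z_t,z_s).
$$

Multiply by $c_{ts}$ and sum. Since $c$ is a circulation, the values of $\varphi$ cancel. For the same reason we may replace $E(z_s)$ by $e_s=E(z_s)-E(z^*)$. By (5.2) and Lemmas 3 and 4,

$$
\begin{aligned}
\langle p,\Pi u\rangle+\langle v,\Pi r\rangle&\ge\langle v,\Pi e\rangle+\frac{[e]^2}{8KL}-L[v]^2\\
&\ge\frac{[e]^2}{8KL}-4K[v][e]-L[v]^2\ \ge\ -(32K^3+1)L[v]^2 .
\end{aligned}
$$

∎

### 5.3 Final estimates

**Theorem 2.** *Let Assumption 1 hold. If $\theta\le1$, then Algorithm 2 satisfies*

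$$
\|z_T-z^*\|^2\le\Big(\frac{64KL}{\mu}\Big)^2\Big(1+\frac{\sqrt{\mu\nu}}{128K^2L}\Big)^{-T}R^2 .
$$

*For all $\mu\le\nu$ and $\varepsilon\le R^2$, an $\varepsilon$-solution can be found by an uncoupled method with*

$$
O\Big(\frac{L}{\sqrt{\mu\nu}}\,\log^2\frac{2L}{\mu}\,\log\frac{2LR^2}{\mu\varepsilon}\Big)
$$

*evaluations of $F$.*

*Proof.* If $\theta>1$, then $L/\mu<8K^2L/\sqrt{\mu\nu}$, and the classical methods [4, 5], which are uncoupled, already give the second claim. So let $\theta\le1$. It suffices to prove the first claim.

Put $P=I-(1-\theta)Q$, $d_t=x_t-x_t^{md}$ and $b_t=\sum_{k\ge t}\beta_k$. We have $b_t\le1/t$, and $b_t=0$ for $t>2^J$. Also $\gamma^t\le\exp(1/K)\le1.1$ for $t\le2^J$. Hence $|b|^2\le1.1\sum_tt^{-2}\le2$. We estimate the quantity

$$
\Sigma=\langle p,\Gamma Pu\rangle+\langle v,\Gamma Pr\rangle
$$

from both sides.

**Step 1. Lower estimate.** We have $\Gamma P=(1-\theta)\Pi+(\theta-(1-\theta)\tau)\Gamma$, and $\tau\le\theta/2$ by (5.1). By (1.2), $\langle p_t,u_t\rangle+\langle r_t,v_t\rangle\ge\mu\|u_t\|^2+\nu\|v_t\|^2$. With Lemma 5 this gives

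$$
\Sigma\ge\frac\theta2\big(\mu|u|^2+\nu|v|^2\big)-33K^3L[v]^2 . \tag{5.3}
$$

**Step 2. The block $x$.** With $x_t^-=\sum_k\beta_kx_{t-k}$,

$$
(Pu)_t=\big(x_t-(1-\theta)x_t^--\theta x^*\big)+(1-\theta)b_tu_0 .
$$

Multiply the inequality of Lemma 1 by $\gamma^t$ and sum over $t$. The terms with $w_t$ telescope, and

$$
\langle p,\Gamma Pu\rangle\le\frac{\theta^2H_x}{2}\big(\gamma\|u_0\|^2+\delta|u|^2\big)+\frac{|\rho^x|^2}{2H_x}-\frac{H_x}{2}|d|^2+\sqrt2\,|p|\,\|u_0\| .
$$

Since $p=\rho^x-H_xd$, the last term is at most $\frac{|\rho^x|^2}{2H_x}+\frac{H_x}{4}|d|^2+3H_x\|u_0\|^2$. With $H_x=4L$,

$$
\langle p,\Gamma Pu\rangle\le2L\theta^2\delta|u|^2+\frac{|\rho^x|^2}{4L}-L|d|^2+16L\|u_0\|^2 . \tag{5.4}
$$

**Step 3. The block $y$.** Let $\tilde y_t=y_t-\rho^y_t/H_y$ for $t\ge1$. For $t\le0$ let $\tilde y_t=y_0$ and $r_t=0$. By (2.1) and line 3 of the algorithm, $\tilde y_t=s_t-(1-\theta)r_t/H_y$ for all $t$. Moreover, $s_t-\sum_k\beta_ks_{t-k}=-\theta r_t/H_y$ for $t\ge1$. Therefore

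$$
(Pr)_t=-H_y\Big(\tilde y_t-\sum_k\beta_k\tilde y_{t-k}\Big)=-\big((I-Q)(H_yv-\rho^y)\big)_t+H_yb_tv_0 .
$$

Since $\Gamma(I-Q)=\Pi-\tau\Gamma$,

$$
\langle v,\Gamma Pr\rangle\le-H_y[v]^2+H_y\tau|v|^2+\langle v,(\Pi-\tau\Gamma)\rho^y\rangle+\sqrt2H_y|v|\,\|v_0\| .
$$

By Lemma 4, the third term is at most

$$
\big(4\sqrt3K+\sqrt{2\tau}\big)[v]\,|\rho^y|\le8K[v]\,|\rho^y|\le\frac{H_y}{4}[v]^2+\frac{|\rho^y|^2}{L}.
$$

The fourth term is at most $H_y\tau|v|^2+\frac{H_y}{2\tau}\|v_0\|^2$. Hence

$$
\langle v,\Gamma Pr\rangle\le-48K^3L[v]^2+2H_y\tau|v|^2+\frac{|\rho^y|^2}{L}+\frac{H_y}{2\tau}\|v_0\|^2 . \tag{5.5}
$$

**Step 4. The residuals.** By the choice of the trial point,

$$
\|\rho_t\|^2\le L^2\big(\|d_t\|^2+\|v_t-v_{t-1}\|^2\big).
$$

We have $c_{t,t-1}=\gamma^t/2$ for $t\ge2$, and $c_{1*}\ge\gamma$. Using $\|v_1-v_0\|^2\le2\|v_1\|^2+2\|v_0\|^2$ and (5.2), we get

$$
|\rho|^2/L\le L|d|^2+4L[v]^2+3L\|v_0\|^2 . \tag{5.6}
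$$

**Step 5. Combining the estimates.** Add (5.4) and (5.5), use (5.6), and compare with (5.3). The terms with $|d|^2$ cancel. The terms with $[v]^2$ can be dropped, because $33K^3+4\le48K^3$. By (5.1),

$$
2L\theta^2\delta\le\theta\mu/4,\qquad2H_y\tau\le\theta\nu/4 .
$$

What remains is

$$
\frac\theta4\big(\mu|u|^2+\nu|v|^2\big)\le16L\|u_0\|^2+\Big(3L+\frac{H_y}{2\tau}\Big)\|v_0\|^2\le\frac{H_y}{\tau}R^2 .
$$

Keeping only the term $t=T$ on the left gives $\|z_T-z^*\|^2\le\frac{4H_y}{\tau\theta\mu}\gamma^{-T}R^2$. By (5.1), $\frac{4H_y}{\tau\theta\mu}\le(64KL/\mu)^2$ and $\delta\ge\frac{\sqrt{\mu\nu}}{128K^2L}$. ∎

## 6 Games with Many Players and without Strong Monotonicity

**Corollary 1.** *Consider a game of $N\ge2$ players with closed convex strategy sets, costs $f_i$, and an $L$-Lipschitz operator $F=(\nabla_{z_i}f_i)_{i=1}^N$. Suppose that $f_1$ is $L$-smooth and*

$$
\langle F(z)-F(z'),z-z'\rangle\ge\sum_{i=1}^N\mu_i\|z_i-z_i'\|^2,\qquad0<\mu_1\le\dots\le\mu_N\le L .
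$$

*Then the bounds of Theorems 1 and 2 hold with $\mu=\mu_1$ and $\nu=\mu_2$. The lower bound (1.3) holds with the same values.*

*Proof.* For the upper bounds take $x=z_1$ and $y=(z_2,\dots,z_N)$. For the lower bound, let players 1 and 2 play the hard zero-sum game, and give every other player the cost $\frac{\mu_i}{2}\|z_i\|^2$. ∎

**Remark 1.** The potential $f$ in Assumption 1 cannot be dropped. Without it, the block $x$ may contain a zero-sum game with both moduli equal to $\mu$. Then (1.3) gives the lower bound $\Omega(\frac L\mu\log\frac1\varepsilon)$.

Now let $X$ and $Y$ be bounded, with diameters $D_x$ and $D_y$. Define

$$
\mathrm{Gap}(z)=\max_{z'\in Z}\langle F(z),z-z'\rangle .
$$

In a game, this quantity bounds the sum of the gains that the players can obtain by unilateral deviations. The standard methods make it at most $\varepsilon$ with $\widetilde O(L(D_x^2+D_y^2)/\varepsilon)$ evaluations of $F$.

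**Corollary 2.** *Let Assumption 1 hold with $\mu=0$. An uncoupled method finds a point with $\mathrm{Gap}(z)\le\varepsilon$ using the following number of evaluations of $F$:*

1. *$\widetilde O\big(L/\nu+LD_x/\sqrt{\nu\varepsilon}\big)$ if $\nu>0$;*
2. *$\widetilde O\big(1+D_x\sqrt{L/\varepsilon}+LD_xD_y/\varepsilon\big)$ if $\nu=0$ and $D_x\ge D_y$.*

*The hidden factors are polylogarithmic in $1/\varepsilon$, the parameters above, and $\max_Z\|F\|$.*

*Proof.* Put $\nu'=\nu$ in case 1, and $\nu'=\min\{L,\varepsilon/(4D_y^2)\}$ in case 2. In both cases put $\mu'=\min\{\nu',\varepsilon/(4D_x^2)\}$. The operator

$$
F(z)+\big(\mu'(x-x_0),\ (\nu'-\nu)(y-y_0)\big)
$$

satisfies Assumption 1 with the constants $2L,\mu',\nu'$. At its solution, the gap of the original game is at most $\mu'D_x^2+(\nu'-\nu)D_y^2\le\varepsilon/2$. The function $\mathrm{Gap}$ is Lipschitz with constant $L(D_x+D_y)+\max_Z\|F\|$. It remains to apply Theorem 2 and substitute $\mu'$ and $\nu'$ into $L/\sqrt{\mu'\nu'}$. ∎

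## 7 Conclusions

Smooth strongly monotone games have the same gradient complexity as zero-sum games. This holds up to a constant when the cross-gradient of the least regular player is available, and up to a squared logarithm for uncoupled methods.

We do not know whether the squared logarithm is necessary. Algorithm 2 also stores up to $2^J$ past iterates, and both methods need to know $L$, $\mu$ and $\nu$. Finally, even Algorithm 2 relies on the Lipschitz continuity of $\nabla_yf$, although it never evaluates this gradient.

## Appendix A. Proof of Lemma 2

Suppose first that $F$ and $f$ are infinitely differentiable near the segment $[z',z]$. Let $A$ be the Jacobian of $F$ at a point of this segment, and let $S=(A+A^\top)/2$. Since $0\preceq S\preceq LI$, we have $\|Sh\|^2\le L\langle Ah,h\rangle$ for every $h=(h_x,h_y)$.

The identity $F_x=\nabla_xf$ implies $A_{xy}^\top=\nabla^2_{yx}f$. Therefore the derivative of $E$ in the direction $h$ equals

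$$
(A_{yx}+\nabla^2_{yx}f)h_x+(A_{yy}+\nabla^2_{yy}f-LI)h_y=2(Sh)_y+(\nabla^2_{yy}f-LI-A_{yy}^\top)h_y .
$$

Its norm is at most $2\sqrt{L\langle Ah,h\rangle}+3L\|h_y\|$. Take $h=z-z'$ and integrate along the segment. The integral of $\langle Ah,h\rangle$ is $\langle F(z)-F(z'),z-z'\rangle$, so the Cauchy–Schwarz inequality gives the claim.

In the general case, let $z,z'$ be interior points of $Z$. Convolve $F$ and $f$ with a smooth probability density of small support. Near the segment this preserves monotonicity, the Lipschitz constants and the identity $F_x=\nabla_xf$. Let the support shrink to a point. Finally, extend the inequality to the boundary of $Z$ by continuity. ∎

## Appendix B. Proof of Lemma 3

Write $D=D(z,z')$. Let

$$
\phi(t)=\varphi\big(x+t(x'-x),y\big),\qquad t_i=1-2^{-i},\qquad z^i=\big(x+t_i(x'-x),y\big).
$$

For $0\le i<J$ put

$$
m_i=\langle F(z^{i+1})-F(z^i),z^{i+1}-z^i\rangle=2^{-i-1}\big(\phi'(t_{i+1})-\phi'(t_i)\big).
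$$

The function $\phi'$ is non-decreasing, and $1-t_{i+1}=2^{-i-1}$. Hence

$$
D=\int_0^1\big(\phi'(t)-\phi'(0)\big)\,dt\ge\sum_{i<J}(1-t_{i+1})\big(\phi'(t_{i+1})-\phi'(t_i)\big)=\sum_{i<J}m_i .
$$

By Lemma 2,

$$
\|E(z^J)-E(z)\|\le2\sum_{i<J}\sqrt{Lm_i}\le2\sqrt{JLD}.
$$

On the remaining piece of the segment, Lemma 2 and the bound $4^J\ge L/\mu$ give

$$
\|E(x',y)-E(z^J)\|\le2L\,2^{-J}\|x-x'\|\le2\sqrt{L\mu}\,\|x-x'\|\le2\sqrt{2LD}.
$$

Thus $\|E(x',y)-E(z)\|^2\le8(J+2)LD=8KLD$. Since $E$ is $3L$-Lipschitz,

$$
\|E(z')-E(z)\|^2\le16KLD+18L^2\|y-y'\|^2 .
$$

It remains to divide by $16KL$ and use $K\ge3$. ∎

## Appendix C. Proof of Lemma 4

For $k\le2^J$ we have $k\delta\le1/K$, so $\gamma^k\le1+2k\delta$ and $\gamma^k\le1.1$. Hence

$$
\sum_k\beta_k\gamma^k\le1+K\delta=1+\tau . \tag{C.1}
$$

The off-diagonal entries of $\Pi$ are $-\gamma^t\beta_{t-s}\le0$. The sum of row $t$ is at least $\gamma^t\tau$. The sum of column $s$ is at least $\gamma^s(1+\tau-\sum_k\beta_k\gamma^k)$, which is non-negative by (C.1).

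Put $\hat\beta_k=\beta_k\gamma^{k/2}$ and

$$
g(\omega)=1+\tau-\sum_k\hat\beta_k\exp(ik\omega),\qquad|\omega|\le\pi .
$$

For a sequence $a$ let $\hat a(\omega)=\sum_{t=1}^T\gamma^{t/2}a_t\exp(it\omega)$. By Parseval's identity,

$$
\langle a,\Pi a'\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}g\,\hat a^{*}\hat a'\,d\omega,\qquad[a]^2=\frac1{2\pi}\int_{-\pi}^{\pi}\mathrm{Re}\,g\ \|\hat a\|^2\,d\omega,\qquad|a|^2=\frac1{2\pi}\int_{-\pi}^{\pi}\|\hat a\|^2\,d\omega .
$$

By the Cauchy–Schwarz inequality, it suffices to prove that $\tau/2\le\mathrm{Re}\,g\le3$ and $|g|\le4K\,\mathrm{Re}\,g$.

From $\gamma^{k/2}\le(1+\gamma^k)/2$ and (C.1) we get $\sum_k\hat\beta_k\le1+\tau/2$. Therefore $|g|\le3$ and

$$
\mathrm{Re}\,g(\omega)\ge\frac\tau2+\sum_k\beta_k(1-\cos k\omega)\ge\frac\tau2 .
$$

We claim that $\mathrm{Re}\,g(\omega)\ge|\omega|/(2\pi)$. If $|\omega|\le\pi\tau$, this follows from the last display. Otherwise there is $j$ with $0\le j<J$ and $\pi/2<2^j|\omega|\le\pi$. Then the term $k=2^j$ alone is at least $2^{-j-1}\ge|\omega|/(2\pi)$.

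On the other hand,

$$
|\mathrm{Im}\,g(\omega)|\le|\omega|\sum_kk\hat\beta_k\le0.55K|\omega| .
$$

Consequently, $|g|\le(1+1.1\pi K)\,\mathrm{Re}\,g\le4K\,\mathrm{Re}\,g$. ∎
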